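\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\textbf{\roman*})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cg}{\mathcal{C}}
\newcommand{\Ln}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\st}{\xrightarrow{\rm st}}
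\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Central limit theorems for supercritical Crump-Mode-Jagers processes counted with characteristics of unbounded range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a central limit theorem for a supercritical Crump-Mode-Jagers process counted with a characteristic that may depend on all descendants of an individual. This settles the case left open by Berzunza Ojeda and Connor, who allowed a fixed number of generations. We show that their variance condition is then no longer sufficient, and we find its optimal replacement. The theorem contains theirs and also covers processes whose Malthusian equation has infinitely many relevant roots. A functional version gives the asymptotic normality of fringe tree counts, and of other additive functionals, in the family tree stopped at a given size. This answers a question of Holmgren and Janson under second moment and spectral assumptions. We verify these assumptions for preferential attachment trees with weights $(k+1)^{\gamma}$, for all $\gamma\in[0,1)$.
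\end{abstract}

\noindent{\sc Key words and phrases}: Central limit theorem, Crump-Mode-Jagers process, descendant characteristic, fringe trees, sublinear preferential attachment.

\noindent{\sc MSC 2020 Subject Classifications}: 60J80; 60F05; 60F17; 05C05.

\section{Introduction}

In a Crump-Mode-Jagers (CMJ) process, each individual has children at ages given by an independent copy of a point process $\xi$. A random characteristic $\varphi$ gives each individual a score depending on its age, and $\Z^\varphi_t$ is the total score at time $t$. In the supercritical case with Malthusian parameter $\alpha$, Nerman \cite{Nerman} proved that $e^{-\alpha t}\Z_t^\varphi$ converges to a multiple of a martingale limit $W$.

The fluctuations were studied by Jagers and Nerman \cite{JN}, by Janson and Neininger \cite{JaNe} for fragmentations, and by Janson \cite{Janson} in the lattice case. Iksanov, Kolesko and Meiners \cite{IKM} obtained a general central limit theorem for \emph{individual} characteristics, where the score is a function of the individual's own life. Kolesko, Ko{\l}odziejska and Meiners \cite{KKM} recently extended it to finitely many types. Charmoy, Croydon and Hambly \cite{CCH} allowed dependence on the progeny, for centred processes and under hypotheses placed on the counted process itself. The work closest to ours is that of Berzunza Ojeda and Connor \cite{BC}. They extended the theorem of \cite{IKM} to characteristics that depend on a fixed number $h$ of generations, and they left the case $h=\infty$ open.

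Theorem \ref{main} treats $h=\infty$. Roughly, the condition on the variance in \cite{IKM,BC} is the first of
\[
\int e^{-\alpha t}\Var(\varphi(t))\,\dd t<\infty
\qquad\text{and}\qquad
\int \bigl(e^{-\alpha t}\Var(\varphi(t))\bigr)^{1/2}\dd t<\infty .
\]
For $h=\infty$ the first condition permits Poisson limits. The second is sufficient however $\varphi$ depends on the descendants, and no weaker bound on the variance is sufficient (Theorem \ref{sharp}). Our hypothesis covers this case and that of \cite{BC} together. We also remove the technical conditions (C.4) and (C.5) of \cite{BC}, weaken the moment assumption on $\xi$, and no longer need the Malthusian equation to have finitely many roots with real part at least $\alpha/2$.

Holmgren and Janson \cite[Problem 14.2]{HJ} asked for the asymptotic normality of fringe tree counts when the process is stopped on reaching a given size or weight. This was also left open in \cite{BC}. We prove a functional limit theorem (Theorem \ref{func}) and deduce an answer (Theorem \ref{tree}), which includes additive functionals with toll $O(|T|^p)$, $p<1/2$. Asymptotic normality was known for particular families, including binary search trees, recursive trees, $m$-ary search trees with $m\le26$ and linear preferential attachment trees \cite{HJ15,HJS,RW}; see \cite{HIJ} for recent first order results on split trees. Our application to sublinear preferential attachment (Corollary \ref{PA}) appears to be new.

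Section \ref{model} describes the model and Section \ref{results} states the main results. Section \ref{fringe} gives the applications. Section \ref{aux} contains the basic estimates, Section \ref{centred} treats centred characteristics, and Section \ref{proofs} completes the proofs. Two lemmas are proved in the appendices.

\paragraph{Notation.} We write $\|\cdot\|_2$ for the norm of $L^2(\PP)$ and $C$ for constants that may change. For a function $f$ and a measure $\eta$, let $f*\eta(t)=\int f(t-x)\eta(\dd x)$ and $\hat\eta(z)=\int e^{-zx}\eta(\dd x)$. Stable convergence, $\st$, is convergence in distribution under $\PP(\cdot\mid B)$ for every $B\in\F$ of positive probability. Stable convergence \emph{on $B_0$} uses only $B\subseteq B_0$. The variable $\mathcal N$ is standard normal and independent of $\F$.

\section{The CMJ process and its characteristics}\label{model}

Let $\I=\bigcup_{n\ge0}\mathbb N^n$ be the Ulam-Harris tree, with root $\varnothing$, and let $|u|$ be the generation of $u$. The space $(\Omega,\F,\PP)$ is a product of copies of one life space, indexed by $\I$. Its coordinates are $\pi_u$, and $\theta_u(\omega)=(\omega_{uv})_{v\in\I}$ is the shift to the subtree at $u$. The birth process $\xi=\sum_{i=1}^N\delta_{X_i}$ is a function of $\pi_\varnothing$. Here $N\le\infty$, $0\le X_1\le X_2\le\cdots$, and $X_i=\infty$ for $i>N$. The birth times are $S(\varnothing)=0$ and $S(ui)=S(u)+X_i\circ\theta_u$. Let $\mu=\E[\xi]$. If $\mu$ is lattice, we take its span to be $1$, put $\G=\mathbb Z$, and let $\ell$ be counting measure. Otherwise $\G=\R$ and $\ell$ is Lebesgue measure. Time ranges over $\G$, and $\hat f(z)=\int e^{-zt}f(t)\ell(\dd t)$.

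A \emph{characteristic} is a jointly measurable map $\varphi:\Omega\times\G\to\R$. We put $\varphi_u=\varphi\circ\theta_u$, $\varphi(-\infty)=0$, and
\begin{equation}\label{Z}
\Z^\varphi_t=\sum_{u\in\I}\varphi_u(t-S(u)).
\end{equation}
The number of births up to time $t$ is $\Z_t=\Z_t^{\one_{[0,\infty)}}$. Let $\A_k=\sigma(\pi_u:|u|<k)$ and
\[
\Delta_k=\E[\,\cdot\mid\A_{k+1}]-\E[\,\cdot\mid\A_k],\qquad k\ge0 .
\]
These conditional expectations are obtained by integrating out coordinates, so they preserve joint measurability. A characteristic is \emph{$h$-dependent} if it is $\A_{h+1}$-measurable, and \emph{individual} if it is $0$-dependent. It is \emph{centred} if $\E[\varphi]=0$, where $\E[\varphi](t)=\E[\varphi(t)]$. We write $\bar\varphi=\varphi-\E[\varphi]$.

A \emph{line} is a random set $\Ln$ of born individuals, none an ancestor of another, such that $\{u\in\Ln\}$ is determined by the lives of the strict ancestors of $u$. Let $\F_\Ln$ be generated by $\Ln$ and the coordinates outside the subtrees rooted in $\Ln$. The \emph{branching property} \cite{Jagers} says that, given $\F_\Ln$, the $\theta_u$ with $u\in\Ln$ are independent with law $\PP$. The birth times of these $u$ are $\F_\Ln$-measurable. An example of a line is the coming generation
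\[
\Cg_s=\{ui:S(u)\le s<S(ui)<\infty\},\qquad s\ge0 .
\]
The union of the subtrees rooted in $\Cg_s$ decreases to the empty set, so $\F_{\Cg_s}\uparrow\F$.

\section{The main results}\label{results}

\subsection{Assumptions on the birth point process}

The first two assumptions below hold throughout. The third is the moment assumption of \cite{BC}, and we use it only where stated.
\begin{enumerate}[label=(\textbf{A.\arabic*})]
\item\label{A1} $\mu(\{0\})<1$, and there is $\alpha>0$ with $\hat\mu(\alpha)=1$ and $\beta:=\int xe^{-\alpha x}\mu(\dd x)<\infty$.
\item\label{A2} $\E[\hat\xi(\alpha)^2]<\infty$.
\item\label{A3} $\E[\hat\xi(\vartheta)^2]<\infty$ for some $\vartheta\in(0,\alpha/2)$.
\end{enumerate}
Let $W=\lim_{s\to\infty}\sum_{u\in\Cg_s}e^{-\alpha S(u)}$ be the limit of Nerman's martingale. Then $\E[W]=1$, and $\{W>0\}$ is almost surely the event of survival \cite{Nerman}. We write $\nu=\sum_{j\ge0}\mu^{*j}$. A \emph{root} is a solution of $\hat\mu(z)=1$.

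\subsection{Assumptions on the characteristic}

Call a characteristic $\psi$ \emph{regular} if $t\mapsto\psi(t)$ is c\`adl\`ag as a map into $L^2$. Put
\[
a_n(\psi)=\sup_{t\in[n,n+1)}e^{-\alpha t/2}\|\psi(t)\|_2,\qquad
[\psi]_p=\Bigl(\sum_{n\in\mathbb Z}a_n(\psi)^p\Bigr)^{1/p},\quad p=1,2 .
\]
Let $\D$ be the space of centred regular characteristics for which
\begin{equation}\label{Dnorm}
\|\psi\|_\D=\inf\Bigl\{[\psi']_1+\sum_{k\ge0}[\Delta_k\psi'']_2\Bigr\}<\infty ,
\end{equation}
the infimum being over decompositions $\psi=\psi'+\psi''$ into centred regular characteristics. The first term resembles the condition on toll functions in \cite{HJ15}. The second is an analogue of Hannan's condition \cite{Hannan} for stationary sequences.

Call a deterministic function $f$ \emph{admissible} if it is c\`adl\`ag and $\sum_n\sup_{t\in[n,n+1)}e^{-\alpha t}|f(t)|<\infty$. We assume:
\begin{enumerate}[label=(\textbf{C.\arabic*})]
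\item\label{C1} $\varphi$ is regular and $f:=\E[\varphi]$ is admissible.
\item\label{C2} $\bar\varphi\in\D$.
\end{enumerate}
Condition \ref{C2} holds whenever $[\bar\varphi]_1<\infty$, with no restriction on the dependence. If $\varphi$ is $h$-dependent, then $\|\bar\varphi\|_\D\le(h+1)[\bar\varphi]_2$. A characteristic with c\`adl\`ag paths and locally uniformly integrable square is regular. Hence every $h$-dependent characteristic satisfying (C.1)--(C.3) of \cite{BC} satisfies our two conditions.

\subsection{Main results}

Let $m=f*\nu$. In place of an asymptotic expansion of $m$, we ask for a suitable solution of the renewal equation on the whole line. Its role is that of the Poisson equation in the method of Gordin and Lif\v sic \cite{GL}.
\begin{enumerate}[label=(\textbf{E.\arabic*})]
\item\label{E1} There is a measurable $r:\G\to\R$ with $|r|*\mu<\infty$ and $r=f+r*\mu$, such that $\chi:=r*\xi-r*\mu$ equals $\chi_0+\chi_1$. Here $\chi_0$ is regular with $[\chi_0]_2<\infty$, and
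\begin{equation}\label{poly}
\chi_1(t)=\one_{\{t\ge0\}}e^{\alpha t/2}\sum_{j=0}^qt^jQ_j(t),\qquad Q_j(t)=\sum_{y\in\Theta}R_{y,j}e^{\ii yt}\in\R,
\end{equation}
for an integer $q\ge-1$, a finite set $\Theta\subset\R$ (contained in $(-\pi,\pi]$ in the lattice case), and centred, square-integrable, $\A_1$-measurable $R_{y,j}$.
\end{enumerate}
The main case is $q=-1$, that is, $\chi_1=0$. Proposition \ref{suff} gives explicit sufficient conditions. Put $b_t=1$ if $q=-1$ and $b_t=t^{q+1/2}$ otherwise, and define
\begin{equation}\label{H}
H(t)=r(t)+\lim_{s\to\infty}\sum_{u\in\Cg_s}(m-r)(t-S(u)),\qquad
Y_t=\frac{\Z_t^\varphi-H(t)}{b_te^{\alpha t/2}} .
\end{equation}

\begin{theorem}\label{main}
Suppose that \ref{A1}, \ref{A2}, \ref{C1}, \ref{C2} and \ref{E1} hold. Then \eqref{Z} converges unconditionally in $L^1$, the limit in \eqref{H} exists in $L^1$, and $\sigma^2:=\beta\lim_{t\to\infty}\E[Y_t^2]$ exists and is finite. As $t\to\infty$ in $\G$,
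\[
Y_t\st\sigma\,(W/\beta)^{1/2}\mathcal N .
\]
More generally, the finite-dimensional distributions of $(Y_{t+s})_{s\in\G}$ converge stably to those of $(W/\beta)^{1/2}\mathcal X$, where $\mathcal X$ is a centred stationary Gaussian process independent of $\F$. With $\psi=\bar\varphi+\chi$, the variance is as follows.
\begin{enumerate}
\item If $q\ge0$, then $\sigma^2=(2q+1)^{-1}\sum_{y\in\Theta}\E|R_{y,q}|^2$.
\item If $q=-1$ and $\psi_L=\psi\one_{[-L,L)}$, then
\[
\sigma^2=\lim_{L\to\infty}\int e^{-\alpha t}\,\E\bigl[\psi_L(t)(2\Z_t^{\psi_L}-\psi_L(t))\bigr]\ell(\dd t).
\]
\item If $q=-1$ and $\varphi$ is $h$-dependent, then $\sigma^2=\int e^{-\alpha t}\E[(\Delta_h\Z_t^\psi)^2]\ell(\dd t)$. If this vanishes, then each $\Z^\varphi_t-H(t)$ is almost surely equal to an $\A_h$-measurable variable.
\end{enumerate}
\end{theorem}

Neither summability requirement in \eqref{Dnorm} can be relaxed.

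\begin{theorem}\label{sharp}
Let $\xi=2\delta_1$, so that $e^\alpha=2$ and $W=1$, and let each life carry a uniform random variable. Let $\varepsilon_n\ge0$ satisfy $\sum_{n\ge1}\varepsilon_n=\infty$. There is a centred characteristic $\varphi$, vanishing for $n\le0$, with $\varphi(n)=\Delta_n\varphi(n)$ and $a_n(\varphi)\le\varepsilon_n$ for $n\ge1$, such that $2^{-n/2}\Z_n^\varphi$ vanishes for infinitely many $n$ and converges along a subsequence to a centred Poisson law of variance $1$.
\end{theorem}

By convergence of types, no deterministic centring and scaling give this process a non-degenerate normal limit. Taking $\varepsilon_n=1/n$ gives $[\varphi]_2<\infty$ and $m=0$. Thus the main theorem of \cite{BC} becomes false if $h$-dependence is simply dropped.

We now turn to \ref{E1}. A \emph{mode} is a function $t^je^{\lambda t}$, where $\lambda$ is a root of multiplicity greater than $j$. Consider an expansion
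\begin{equation}\label{exp}
m=\one_{[0,\infty)}(g+P)+r_0,\qquad [r_0]_2<\infty,
\end{equation}
where $g$ and $P$ are real-valued finite linear combinations of modes, with $\re\lambda>\alpha/2$ and $\re\lambda=\alpha/2$ respectively. Let $d$ be the highest power of $t$ in $P$, with $d=-1/2$ if $P=0$. If $g(t)=\sum a_{\lambda,j}t^je^{\lambda t}$, put
\[
H_\Lambda(t)=\sum_{\lambda,j}a_{\lambda,j}e^{\lambda t}\sum_{i=0}^j\binom jit^{j-i}W^{(i)}(\lambda),\qquad
W^{(i)}(\lambda)=\lim_{s\to\infty}\sum_{u\in\Cg_s}(-S(u))^ie^{-\lambda S(u)} .
\]

\begin{proposition}\label{suff}
Let $f$ be admissible. Then \ref{E1} holds in each of the following cases.
\begin{enumerate}
\item The expansion \eqref{exp} holds and $\int(1+x)^{d+1/2}e^{-\alpha x/2}\xi(\dd x)\in L^2$. One may take $r=m-g$ and $\chi_1=\one_{[0,\infty)}(P*\xi-P*\mu)$. Then $H(t)=H_\Lambda(t)+P(t)+r_0(t)$ for $t\ge0$.
\item $\hat\xi(\alpha/2)\in L^2$, $[f]_2<\infty$, $\mu$ has no singular continuous part, and $\inf_{y\in\R}|1-\hat\mu(\alpha/2+\ii y)|>0$. One may take $q=-1$.
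\end{enumerate}
\end{proposition}

Since $r_0(t)=o(e^{\alpha t/2})$, Theorem \ref{main} and part (i) contain the central limit theorems of \cite{BC} and \cite[Theorem 2.15]{IKM}. The next two examples lie outside those theorems even for individual characteristics. In both, $f$ is c\`adl\`ag, bounded and zero on $(-\infty,0)$.

\begin{example}[infinitely many roots]
Let $\xi=10\delta_X$ with $\PP(X=1)=0.9$ and $\PP(X=\sqrt2)=0.1$. Then $\hat\mu(z)=9e^{-z}+e^{-\sqrt2z}$ and $e^\alpha<10$. So $|1-\hat\mu|\ge9/\sqrt{10}-2>0$ on $\re z=\alpha/2$, and part (ii) applies. By almost periodicity and Hurwitz's theorem, there are infinitely many roots with real parts tending to $\alpha$.
\end{example}

\begin{example}[no moment at $\alpha/2$]
Let an individual with $k$ children give birth at rate $k+a$, where $0<a\le1$. Then $\mu(\dd t)=ae^t\dd t$, $\alpha=a+1$ and $\hat\mu(\alpha/2)=\infty$. The process $\xi$ is mixed Poisson with intensity $U\mu$, where $U$ is a gamma variable of mean $1$, so \ref{A2} holds. The function $r(t)=f(t)-a\int_0^\infty e^{-\alpha x}f(t+x)\dd x$ solves $r=f+r*\mu$, and
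\[
\E[\chi(t)^2]=r^2*\mu(t)+\Var(U)(r*\mu(t))^2\le C\min(e^t,e^{2\alpha t}).
\]
The same variance formula, applied to increments, shows that $\chi$ is regular. Thus \ref{E1} holds with $q=-1$.
\end{example}

For the functional theorem, let $\G=\R$. Write $M_n(\phi)$ and $V_n(\phi)$ for the supremum of $|\phi|$ and the total variation of $\phi$ on $[n,n+1]$. A characteristic $\phi$ with c\`adl\`ag paths is \emph{tame} if, for some $K$,
\[
\sum_{n\in\mathbb Z}(1+|n|)^{1/2}e^{-\alpha n/2}\|M_n(\phi)\|_2<\infty
\quad\text{and}\quad
\E[(1+M_n(\phi))V_n(\phi)]\le e^{K(1+|n|)}\ \text{ for all }n.
\]
In that case $\phi$ is regular, $[\phi]_1<\infty$, and $\E[\phi]$ is tame.

\begin{theorem}\label{func}
In the non-lattice case of Theorem \ref{main}, suppose that $\varphi$ vanishes on $(-\infty,0)$ and that $\varphi$ and $\chi_0$ are finite sums of tame characteristics. Then $H$ has a c\`adl\`ag version, for which the following hold.
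\begin{enumerate}
\item $\mathcal X$ has a continuous version, and $(Y_{t+s})_{|s|\le A}\st(W/\beta)^{1/2}(\mathcal X_s)_{|s|\le A}$ in $D[-A,A]$ for every $A>0$.
\item $\sup_{t\ge1}\E[\sup_{s\in[t,t+1]}|Y_s|]<\infty$. The largest jump of $\Z^\varphi-H$ on $[t-A,t+A]$, divided by $e^{\alpha t/2}$, tends to $0$ in probability.
\item Let $t_n\to\infty$ be deterministic. Let $\tau_n$ be random times such that $\tau_n-t_n$ converges in probability, on an event $B_0$, to a finite random variable. Then $Y_{\tau_n}\st\sigma(W/\beta)^{1/2}\mathcal N$ on $B_0$.
\end{enumerate}
The hypothesis on $\chi_0$ follows from those on $\varphi$ if \ref{A3} holds and $r$ comes from Proposition \ref{suff}(i) with $|r_0(t)|\le Ce^{\alpha t/2}/(1+t^2)$.
\end{theorem}

The proofs rest on the following observation. The individuals born in a time interval of length one split into lines whose expected sizes decrease geometrically. On each line the scores are conditionally independent, whatever their range of dependence. This yields a variance inequality and, with chaining, a maximal inequality. These reduce the problem to characteristics supported on a bounded set of ages, for which $\Z_t^\varphi$ is a sum of conditionally independent terms.

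\section{Application to fringe trees}\label{fringe}

For a finite plane tree $T$, let $T^v$ be the subtree formed by a vertex $v$ and its descendants. A \emph{toll} $F$ is a real function on such trees, and $F^+(T)=\sum_{v\in T}F(T^v)$ is the associated additive functional. If $F$ is the indicator of one tree, then $F^+$ counts its occurrences as a fringe subtree. Put $\mathcal T_t=\{u:S(u)\le t\}$ and $\varphi^F(t)=\one_{\{t\ge0\}}F(\mathcal T_t)$, so that $\Z_t^{\varphi^F}=F^+(\mathcal T_t)$.

A \emph{weight} is a non-negative c\`adl\`ag individual characteristic $w$ that vanishes on $(-\infty,0)$, has square-integrable total variation, and satisfies $c_w:=\int e^{-\alpha t}\E[w(t)]\dd t>0$. As in \cite{HJ}, let
\[
\tau_n=\inf\{t\ge0:\Z_t^w\ge n\},\qquad T_n=\mathcal T_{\tau_n}.
\]
The choice $w=\one_{[0,\infty)}$ stops the tree when it reaches $n$ vertices. We assume:
\begin{enumerate}[label=(\textbf{S.\arabic*})]
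\item\label{S1} $\mu$ is non-lattice, \ref{A3} holds, and for some $\gamma_0\in(\vartheta,\alpha/2)$ there are only finitely many roots with $\re z\ge\gamma_0$.
\end{enumerate}
If $\mu$ has a density, then \ref{S1} follows from \ref{A3} by the Riemann-Lebesgue lemma. Put
\[
c=\frac1{c_w}\int_0^\infty e^{-\alpha t}\E[F(\mathcal T_t)]\dd t,\qquad \varphi=\varphi^F-cw,\qquad f=\E[\varphi],\qquad \Psi(z)=\frac{\hat f(z)}{1-\hat\mu(z)} .
\]
Since $\hat f(\alpha)=0$, the function $\Psi$ has no pole at $\alpha$.

\begin{theorem}\label{tree}
Suppose that \ref{A1} and \ref{S1} hold. Suppose either that $F$ has finite support, or that $|F(T)|\le C|T|^p$ with $0\le p<1/2$ and $\mu$ has no singular continuous part. Then Theorem \ref{func} applies to $\varphi$, and \eqref{exp} holds with $g+P$ equal to the sum of the residues of $e^{zt}\Psi(z)$ in $\re z\ge\alpha/2$. Conditionally on survival, with $t_n=\alpha^{-1}\log n$,
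\begin{equation}\label{treeCLT}
\frac{F^+(T_n)-cn-H_\Lambda(\tau_n)-P(\tau_n)}{b_{t_n}\sqrt n}\xrightarrow{\rm d}\frac{\sigma}{\sqrt{c_w}}\,\mathcal N .
\end{equation}
Under the same conditioning, the following hold.
\begin{enumerate}
\item If $\Psi$ has no pole in $\re z\ge\alpha/2$, in particular if $\alpha$ is the only root there, then
\[
n^{-1/2}(F^+(T_n)-cn)\xrightarrow{\rm d}\sigma c_w^{-1/2}\mathcal N .
\]
Finitely many such functionals are jointly asymptotically normal.
\item In case (i), $\sigma>0$ if $F$ is the indicator of one tree, $c>0$, $w=\one_{[0,\infty)}$, $\xi$ is simple and $\mu$ has no atoms.
\item If $\Psi$ has a pole in $\re z>\alpha/2$, then $n^{-1/2}(F^+(T_n)-cn)$ is not tight.
\end{enumerate}
\end{theorem}

Under \ref{S1}, this answers \cite[Problem 14.2]{HJ}. We make no claim about $T_n$ when \ref{S1} fails, nor about convergence of the moments of $F^+(T_n)$.

In a preferential attachment tree with weights $(\varrho_k)_{k\ge0}$, each new vertex becomes the last child of an existing vertex. A vertex with $k$ children is chosen with probability proportional to $\varrho_k$. Rudas, T\'oth and Valk\'o \cite{RTV} proved laws of large numbers for the degree counts and fringe tree counts.

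\begin{corollary}\label{PA}
Let $(\varrho_k)$ be positive, non-decreasing and concave, with $\varrho_k=o(k)$ and $\varrho_1\le2\varrho_0$. For example, take $\varrho_k=(k+1)^\gamma$ with $0\le\gamma<1$. Let $T_n$ be the preferential attachment tree with $n$ vertices. If $|F(T)|\le C|T|^p$ with $p<1/2$, then $n^{-1/2}(F^+(T_n)-cn)$ converges in distribution to a centred normal variable, jointly for finitely many $F$. The limiting variance is positive for every fringe tree count.
\end{corollary}

This covers the numbers of vertices of given degrees and the number of protected vertices. It also covers the independence number, whose toll takes values in $\{0,1\}$ but depends on arbitrarily many generations.

\section{Auxiliary results}\label{aux}

\subsection{The mean and the centring}

The measure $e^{-\alpha x}\nu(\dd x)$ is the renewal measure of a probability law with mean $\beta$, so $\nu([x,x+1])\le Ce^{\alpha x}$ for all $x$. If $f$ is admissible, then $\Z_t^f$ converges absolutely in $L^1$. Its mean $m=f*\nu$ is c\`adl\`ag and satisfies $m=f+m*\mu$. By the two-sided key renewal theorem (see \cite[Section 2.2]{IKM}),
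\begin{equation}\label{KRT}
|m(t)|\le Ce^{\alpha t},\qquad\lim_{t\to\infty}e^{-\alpha t}m(t)=\hat f(\alpha)/\beta .
\end{equation}
If $\chi$ is centred and individual, the terms of $\Z_t^\chi$ are orthogonal: for $u\ne v$ with $|u|\ge|v|$, integrate out $\pi_u$. Hence, whenever the right-hand side is finite,
\begin{equation}\label{orth}
\E[(\Z_t^\chi)^2]=\E[\chi^2]*\nu(t).
\end{equation}
The following identity is taken from \cite[Lemma 6.4]{IKM} when $r=m$.

\begin{lemma}\label{tele}
Let $f$ be admissible, let $|r|*\mu<\infty$ and $r=f+r*\mu$, and put $\chi=r*\xi-r*\mu$. If $\E[\chi^2]*\nu(t)<\infty$, then the limit in \eqref{H} exists in $L^1$ and $H(t)=\Z_t^f-\Z_t^\chi$.
\end{lemma}

\begin{proof}
Since $\chi=r*\xi-r+f$, summing over the finitely many individuals born by time $s$ gives
\[
\sum_{S(u)\le s}\chi_u(t-S(u))=\sum_{u\in\Cg_s}r(t-S(u))-r(t)+\sum_{S(u)\le s}f(t-S(u)).
\]
As $s\to\infty$, the left-hand side tends to $\Z_t^\chi$ in $L^2$ by \eqref{orth}, and the last sum tends to $\Z_t^f$ in $L^1$. By the branching property, $\E\sum_{u\in\Cg_s}|m(t-S(u))|\le\E\sum_{S(u)>s}|f(t-S(u))|\to0$.
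\end{proof}

We need an $L^2$ form of Nerman's law of large numbers.

\begin{lemma}\label{LLN}
Let $\eta$ be individual with $f=\E[\eta]$ admissible. Suppose that $e^{-2\alpha t}\Var(\eta(t))$ is bounded and tends to $0$ as $t\to\infty$. Then $e^{-\alpha t}\Z_t^\eta$ is bounded in $L^2$ and converges in $L^2$ to $aW$, where $a=\hat f(\alpha)/\beta$.
\end{lemma}

\begin{proof}
Lemma \ref{tele} with $r=m$ gives $\Z_t^\eta=m(t)+\Z_t^\zeta$, where $\zeta=\bar\eta+m*\xi-m*\mu$. The same lemma with $f=0$ and $r(t)=e^{\alpha t}$ gives $W=1+\sum_ue^{-\alpha S(u)}(\hat\xi(\alpha)-1)\circ\theta_u$. By \eqref{orth},
\[
\bigl\|e^{-\alpha t}\Z_t^\zeta-a(W-1)\bigr\|_2^2=\int\bigl\|e^{-\alpha(t-x)}\zeta(t-x)-a(\hat\xi(\alpha)-1)\bigr\|_2^2\,e^{-2\alpha x}\nu(\dd x).
\]
By \eqref{KRT} and \ref{A2}, the norm in the integral is bounded and tends to $0$ as $t\to\infty$. The measure $e^{-2\alpha x}\nu(\dd x)$ is finite because $\hat\mu(2\alpha)<1$. Dominated convergence completes the proof.
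\end{proof}

\subsection{A variance inequality}

For integers $i,j\ge0$, let $\Ln_{i,j}$ consist of the individuals born in $[i,i+1)$ that have exactly $j$ strict ancestors born in that interval. These sets are finite lines, and they partition the born individuals. Each member of $\Ln_{i,j}$ lies $j$ generations below an individual born in $[i,i+1)$ and is born at most one time unit later. Therefore
\begin{equation}\label{layers}
\E|\Ln_{i,j}|\le\nu([i,i+1))\,\mu^{*j}([0,1])\le Ce^{\alpha i}\hat\mu(2\alpha)^j,\qquad\hat\mu(2\alpha)<1 .
\end{equation}

\begin{lemma}\label{var}
If $\psi\in\D$, then $\Z_t^\psi$ converges unconditionally in $L^2$, the map $t\mapsto\Z_t^\psi$ is c\`adl\`ag into $L^2$, and
\[
\|\Z_t^\psi\|_2\le Ce^{\alpha t/2}\|\psi\|_\D\qquad(t\in\G),
\]
where $C$ depends only on $\mu$.
\end{lemma}

\begin{proof}
Take a decomposition $\psi=\psi'+\psi''$ for which the expression in \eqref{Dnorm} is finite. Let $\mathcal J\subset\I$ be finite and deterministic, let $t\in[n,n+1)$, and put $\tilde a_l=a_{l-1}+a_l$. A member of $\Ln_{i,j}$ has age in $(n-i-1,n-i+1)$ at time $t$. Given $\F_{\Ln_{i,j}}$, the scores of these members are independent and centred. Hence
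\begin{equation}\label{v1}
\Bigl\|\sum_{u\in\mathcal J}\psi'_u(t-S(u))\Bigr\|_2\le C\sum_{i,j}e^{\alpha(n-i)/2}\,\tilde a_{n-i}(\psi')\bigl(\E|\mathcal J\cap\Ln_{i,j}|\bigr)^{1/2}.
\end{equation}

Next, $\psi''(s)=\sum_k\Delta_k\psi''(s)$ in $L^2$, and $\|\psi''(s)\|_2$ is bounded for $s\le t$. As $S(u)$ is independent of $\theta_u$, it follows that $\psi''_u(t-S(u))=\sum_k(\Delta_k\psi'')_u(t-S(u))$ in $L^2$. For fixed $k$, the variables $(\Delta_k\psi'')_u(t-S(u))$ are orthogonal. Indeed, let $u\ne v$ with $|u|\ge|v|$, and integrate out the coordinates $\pi_{ux}$ with $|x|=k$. This annihilates the term of $u$, and the term of $v$ does not involve these coordinates. (This decomposition by generations comes from \cite{BC}.) Thus
\begin{equation}\label{v2}
\Bigl\|\sum_{u\in\mathcal J}\psi''_u(t-S(u))\Bigr\|_2\le C\sum_k\Bigl(\sum_{i,j}e^{\alpha(n-i)}\,\tilde a_{n-i}(\Delta_k\psi'')^2\,\E|\mathcal J\cap\Ln_{i,j}|\Bigr)^{1/2}.
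\end{equation}

By \eqref{layers}, the right-hand sides of \eqref{v1} and \eqref{v2} are at most $Ce^{\alpha n/2}[\psi']_1$ and $Ce^{\alpha n/2}\sum_k[\Delta_k\psi'']_2$. By dominated convergence, they tend to $0$ uniformly over $\mathcal J\subset\I\setminus\mathcal J_0$ as the finite set $\mathcal J_0$ increases to $\I$. This gives the inequality, and unconditional convergence locally uniformly in $t$. Each summand is c\`adl\`ag into $L^2$, by independence and dominated convergence, so the sum is too.
\end{proof}

\subsection{A maximal inequality}

In this subsection $\G=\R$. Let $\omega_{t,\delta}(x)=\sup\{|x_s-x_{s'}|:s,s'\in[t,t+1],\ |s-s'|\le\delta\}$.

\begin{lemma}\label{max}
If $\phi$ is tame, then $\Z^{\bar\phi}$ has a c\`adl\`ag version, and
\[
\sup_te^{-\alpha t/2}\,\E\sup_{s\in[t,t+1]}|\Z_s^{\bar\phi}|<\infty,\qquad
\lim_{\delta\downarrow0}\limsup_{t\to\infty}e^{-\alpha t/2}\,\E\,\omega_{t,\delta}(\Z^{\bar\phi})=0 .
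\]
\end{lemma}

\begin{proof}
\emph{Step 1: the supremum for one block of ages.} Suppose that $\phi$ vanishes outside $[n,n+1)$. Let $M=\sup|\phi|$, and let $V$ be its total variation on $\R$. Then $\Z^{\bar\phi}$ is a locally finite sum of c\`adl\`ag functions. On $[t,t+1]$, only the lines $\Ln=\Ln_{i,j}$ with $|i-(t-n)|\le2$ contribute. Denote the contribution of $\Ln$ by $\Z^\Ln$.

Given $\F_\Ln$, the processes $g_u=\phi_u(\cdot-S(u))$, $u\in\Ln$, are independent, and $\Z^\Ln$ is their centred sum. By symmetrisation \cite[Lemma 2.3.6]{VW}, an expected supremum of increments of this sum is at most twice that of $\sum_u\epsilon_ug_u$, where the $\epsilon_u$ are independent signs. So Lemma \ref{rad} gives, for $\Pi\subset\R^2$ and $\kappa\ge1$,
\begin{equation}\label{chain}
\E\sup_{(s,s')\in\Pi}|\Z^\Ln_s-\Z^\Ln_{s'}|\le C\sqrt{1+\log\kappa}\,\Bigl(\E[D_\Pi]+\kappa^{-1}\bigl(\E|\Ln|\,\E[MV]\bigr)^{1/2}\Bigr),
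\end{equation}
where $D_\Pi^2=\sup_\Pi\sum_{u\in\Ln}(g_u(s)-g_u(s'))^2$. Take $\Pi=[t,t+1]\times\{n-1\}$. Since $g_u(n-1)=0$, we have $\E[D_\Pi^2]\le\E|\Ln|\,\E[M^2]$. Summing over the lines with \eqref{layers}, we obtain
\begin{equation}\label{block}
e^{-\alpha t/2}\,\E\sup_{s\in[t,t+1]}|\Z_s^{\bar\phi}|\le Ce^{-\alpha n/2}\sqrt{1+\log\kappa}\,\bigl(\|M\|_2+\kappa^{-1}\E[MV]^{1/2}\bigr),
\end{equation}
where $C$ depends only on $\mu$.

\emph{Step 2: the modulus for one block.} Here constants may depend on $\phi$. Fix $\delta\in(0,1)$ and let $\Pi$ be the set of pairs in the definition of $\omega_{t,\delta}$. Put $\eta(x)=M\,|\dd\phi|((x,x+2\delta])$. Then
\[
D_\Pi^2\le2\max_{0\le k\le1/\delta}\Z^\eta_{t+k\delta}.
\]
The characteristic $\eta$ is c\`adl\`ag, is supported in $[n-2,n+1]$, is at most $MV$, and satisfies $\int\E[\eta]=2\delta\E[MV]$. Put $\eta_R=\eta\one_{\{MV\le R\}}$. Lemma \ref{LLN} applies to $\E[\eta_R]$, and Lemma \ref{var} applies to $\bar\eta_R$. Also $\E[\Z_t^{\eta-\eta_R}]\le Ce^{\alpha t}\E[MV;MV>R]$. Letting $R\to\infty$, we see that $e^{-\alpha t}\Z^\eta_t$ converges in $L^1$ to $aW$ with $0\le a\le C\delta$. Hence $\limsup_te^{-\alpha t}\E[D_\Pi^2]\le C\delta$, uniformly over the lines.

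Use \eqref{chain} with $\kappa=\delta^{-1/2}$, and also with $\kappa=1$ and the bound $\E[D_\Pi^2]\le4\E|\Ln|\,\E[M^2]$. This gives
\[
\limsup_{t\to\infty}e^{-\alpha t/2}\,\E\,\omega_{t,\delta}(\Z^{\bar\phi})\le C\sum_{j\ge0}\min\Bigl(\sqrt{\delta\log(e/\delta)},\ \hat\mu(2\alpha)^{j/2}\Bigr),
\]
which tends to $0$ with $\delta$.

\emph{Step 3: summing the blocks.} For a general tame $\phi$, the block $\phi\one_{[n,n+1)}$ has $M\le M_n(\phi)$ and $V\le V_n(\phi)+2M_n(\phi)$. With $\kappa=e^{K'(1+|n|)}$ and $K'$ large, the right-hand side of \eqref{block} is at most
\[
C(1+|n|)^{1/2}\bigl(e^{-\alpha n/2}\|M_n(\phi)\|_2+e^{-|n|}\bigr),
\]
which is summable. So the series over the blocks converges locally uniformly, almost surely. By Lemma \ref{var}, its sum is a version of $\Z^{\bar\phi}$. Both assertions follow, the second by dominated convergence.
\end{proof}

\section{A central limit theorem for centred characteristics}\label{centred}

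\begin{theorem}\label{cen}
Let $\psi=\psi_0+\chi_1$, with $\psi_0\in\D$ and $\chi_1$ of the form \eqref{poly}. Put $Y_t=b_t^{-1}e^{-\alpha t/2}\Z_t^\psi$. Then $\beta\E[Y_t^2]\to\sigma^2<\infty$ and $Y_t\st\sigma(W/\beta)^{1/2}\mathcal N$, with $\sigma^2$ as in Theorem \ref{main}(i)--(ii).
\end{theorem}

\begin{proof}
\emph{Step 1: bounded ages.} Let $\psi\in\D$ vanish outside $[-L,L)$, where $L\in\mathbb N$. The function $v(s)=\E[(\Z_s^\psi)^2]$ is c\`adl\`ag and vanishes for $s<-L$. We split the tree at a coming generation, as in \cite{JN,CCH}. For $t\ge L$, the individuals born by time $t-L$ contribute nothing, so
\[
\Z_t^\psi=\sum_{u\in\Cg_{t-L}}(\Z^\psi\circ\theta_u)_{t-S(u)} .
\]
Given $\F_{\Cg_{t-L}}$, the terms are independent and centred. The sum of their variances is $\Z^\eta_{t-L}$, where
\[
\eta(x)=\one_{\{x\ge0\}}\sum_{i:\,x<X_i<\infty}v(L+x-X_i)\le C\one_{\{x\ge0\}}e^{\alpha x}\int_{(x,\infty)}e^{-\alpha y}\xi(\dd y).
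\]
This bound, with $\beta<\infty$ and \ref{A2}, shows that Lemma \ref{LLN} applies to $\eta$. Thus $e^{-\alpha t}\Z^\eta_{t-L}\to\sigma^2W/\beta$ in $L^2$ for some $\sigma\ge0$. Taking means gives $\beta\E[Y_t^2]\to\sigma^2$.

The family $\{(\Z_s^\psi)^2:s\le L\}$ is uniformly integrable, because a c\`adl\`ag map into $L^2$ has relatively compact range on $[-L,L]$. The conditional Lindeberg sum is therefore at most
\[
e^{-\alpha t}\Z_{t+L}\,\sup_{s\le L}\E\bigl[(\Z_s^\psi)^2;|\Z_s^\psi|>\varepsilon e^{\alpha t/2}\bigr],
\]
which tends to $0$ in $L^1$. The Lindeberg-Feller theorem, applied along almost surely convergent subsequences, gives $\E[e^{\ii zY_t}\mid\F_{\Cg_{t-L}}]\to e^{-z^2\sigma^2W/(2\beta)}$ in probability. Since $\F_{\Cg_s}\uparrow\F$,
\begin{equation}\label{cf}
\E[\one_Be^{\ii zY_t}]\to\E[\one_Be^{-z^2\sigma^2W/(2\beta)}]\qquad(B\in\F,\ z\in\R).
\end{equation}
This is the stable convergence.

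The branching property at the first generation gives $\E[(\Z_t^\psi-\psi(t))^2]=v*\mu(t)$. Hence $v=k+v*\mu$, where $k(t)=\E[\psi(t)(2\Z_t^\psi-\psi(t))]$ is c\`adl\`ag with compact support. So $v=k*\nu$, and \eqref{KRT} gives $\sigma^2=\hat k(\alpha)$.

\emph{Step 2: $q=-1$.} By dominated convergence, $\|\psi-\psi_L\|_\D\to0$. So $\sup_te^{-\alpha t/2}\|\Z_t^\psi-\Z_t^{\psi_L}\|_2\to0$ by Lemma \ref{var}. The constants $\sigma$ obtained in Step 1 for $\psi_L$ thus form a Cauchy sequence. Both \eqref{cf} and the convergence of the second moment pass to the limit.

\emph{Step 3: $q\ge0$.} This step follows the martingale method of \cite{IKM}. By Lemma \ref{var} and \eqref{orth}, $\psi_0$ and the terms with $j<q$ contribute $o(1)$ to $Y_t$ in $L^2$. What remains is $\sum_uU_{t,u}$, where
\[
U_{t,u}=\one_{\{S(u)\le t\}}\,t^{-1/2}e^{-\alpha S(u)/2}(1-S(u)/t)^q\,(Q_q)_u(t-S(u)).
\]
Enumerate $\I$ so that parents precede children. The $U_{t,u}$ are then martingale differences for the filtration that reveals one life at a time. This filtration does not depend on $t$ and generates $\F$. The sum of the conditional variances is
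\begin{equation}\label{cv}
\frac1t\int_{[0,t]}(1-x/t)^{2q}\,\E[Q_q^2](t-x)\,\Gamma(\dd x),\qquad\Gamma=\sum_ue^{-\alpha S(u)}\delta_{S(u)} .
\end{equation}

For $0<\delta\in\G$, Lemma \ref{LLN} with $\eta(s)=e^{\alpha s}\one_{[0,\delta)}(s)$ gives $\Gamma((x-\delta,x])\to\delta W/\beta$ in $L^2$ as $x\to\infty$. The integrand in \eqref{cv} is bounded and Lipschitz, uniformly in $t\ge1$. By Riemann sums, we may thus replace $\Gamma$ by $(W/\beta)\ell$ with an error $o(1)$ in $L^1$. The trigonometric polynomial $\E[Q_q^2]$ has constant term $\sum_y\E|R_{y,q}|^2$, and its other terms average out. Hence \eqref{cv} tends to $\sigma^2W/\beta$ in $L^1$, and $\beta\E[Y_t^2]\to\sigma^2$.

With $R=\sum_y|R_{y,q}|$, the mean of the conditional Lindeberg sum is at most
\[
t^{-1}\E[\Gamma([0,t])]\,\E[R^2;R>\varepsilon\sqrt t]\longrightarrow0 .
\]
Along any sequence of times, truncate the sums to finite ones with errors $o(1)$ in $L^2$. The martingale central limit theorem \cite[Corollary 3.1]{HH} states that, for nested filtrations, convergence of the conditional variances and the conditional Lindeberg condition imply stable convergence to the corresponding mixed normal law. This proves \eqref{cf}.
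\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

The series $\Z_t^\varphi=\Z_t^f+\Z_t^{\bar\varphi}$ converges by Lemma \ref{var}. By Lemma \ref{tele}, $H(t)$ exists and
\begin{equation}\label{dec}
\Z_t^\varphi-H(t)=\Z_t^\psi,\qquad\psi=(\bar\varphi+\chi_0)+\chi_1 .
\end{equation}
As $\chi_0$ is centred and individual, $\bar\varphi+\chi_0\in\D$. Theorem \ref{cen} gives the limit law, together with (i) and (ii). For fixed $q$, the class of characteristics in that theorem is closed under time shifts and linear combinations. Since $b_{t+s}/b_t\to1$, the Cram\'er-Wold device gives the finite-dimensional convergence, with $\E[\mathcal X_0\mathcal X_s]=\beta\lim_t\E[Y_tY_{t+s}]$.

For (iii), let $v_k(t)=\E[(\Delta_k\Z_t^\psi)^2]$, which is c\`adl\`ag by Lemma \ref{var}. We have
\[
\Delta_k\Z_t^\psi=\sum_{|u|\le k}(\Delta_{k-|u|}\psi)_u(t-S(u)).
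\]
Terms from the same generation are orthogonal, so $v_k\le(k+1)\sum_{j\le k}\E[\psi^2]*\mu^{*j}$. Since $[\psi]_2\le\|\psi\|_\D$, each $v_k$ is admissible. For $k>h$ the term $u=\varnothing$ vanishes, and grouping the other terms by their first-generation ancestor gives $v_k=v_{k-1}*\mu$. Thus $\E[(\Z_t^\psi)^2]=\sum_{k<h}v_k(t)+v_h*\nu(t)$, and \eqref{KRT} gives the formula. If $\sigma=0$, then $v_h\equiv0$ by right-continuity. Hence $\Delta_k\Z_t^\psi=0$ for all $k\ge h$. \qed

\subsection{Proof of Theorem \ref{sharp}}

Since $\sum\varepsilon_n=\infty$, there are integers $0=p_0<n_0<p_1<n_1<\cdots$ and numbers $x_n\in[0,1]$ with $|x_n-x_{n-1}|\le\varepsilon_n$, $x_{p_k}=0$ and $x_{n_k}=1$. Let $U_v$ be the uniform variable of $v$, and put
\[
B_{k,n}=2^{n_k/2}\sum_{v\in\{1,2\}^n}\bigl(\one_{\{U_v\le2^{-n_k}\}}-2^{-n_k}\bigr),\qquad
\varphi(n)=(x_n-x_{n-1})B_{k,n}\quad(p_k<n\le p_{k+1}).
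\]
Then $\varphi(n)=\Delta_n\varphi(n)$. Also $\|B_{k,n}\|_2\le2^{n/2}$, so $a_n(\varphi)\le\varepsilon_n$.

We have $\sum_{u\in\{1,2\}^{n-j}}B_{k,j}\circ\theta_u=B_{k,n}$. So the individuals of age $j\in(p_k,p_{k+1}]$ contribute $(x_j-x_{j-1})B_{k,n}$ to $\Z_n^\varphi$. Each completed block of ages telescopes to zero, and therefore $\Z_n^\varphi=x_nB_{k,n}$ for $p_k\le n\le p_{k+1}$. This vanishes at $n=p_k$. At $n=n_k$, the variable $1+2^{-n/2}\Z_n^\varphi$ is binomial with parameters $2^n$ and $2^{-n}$, so it converges to a Poisson variable of mean $1$. \qed

\subsection{Proof of Proposition \ref{suff}}

A shift by $x$ multiplies $[\cdot]_2$ by at most $2e^{-\alpha x/2}$. By Minkowski's inequality, for a function $r$ and a signed measure $\eta$,
\begin{equation}\label{young}
[r*\eta]_2\le2[r]_2\int e^{-\alpha x/2}|\eta|(\dd x).
\end{equation}
Suppose that $r$ is c\`adl\`ag, $[r]_2<\infty$ and $\hat\xi(\alpha/2)\in L^2$. Applying \eqref{young} pathwise and using dominated convergence, we see that $r*\xi$ is regular and $[r*\xi]_2<\infty$.

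(i) Since $g=g*\mu$, the function $r=m-g$ solves $r=f+r*\mu$. Write $r=r_1+\one_{[0,\infty)}P$. Then $r_1=r_0-\one_{(-\infty,0)}g$ is c\`adl\`ag and $[r_1]_2<\infty$. With $P_-=\one_{(-\infty,0)}P$,
\begin{equation}\label{split}
r*\xi=r_1*\xi-\one_{[0,\infty)}(P_-*\xi)+\one_{[0,\infty)}(P*\xi).
\end{equation}
After centring, the last term has the form \eqref{poly}. The first term was treated above. For $t\in[n,n+1)$ and $n\ge0$,
\[
e^{-\alpha t/2}|P_-*\xi(t)|\le C\int_{(n,\infty)}(1+x)^de^{-\alpha x/2}\xi(\dd x).
\]
By Minkowski's inequality, the $\ell^2$ norm in $n$ of the right-hand side is at most $C\int(1+x)^{d+1/2}e^{-\alpha x/2}\xi(\dd x)$, which is in $L^2$. So the middle term is also regular, with finite $[\cdot]_2$. This proves \ref{E1}.

Apply Lemma \ref{tele} at $t=0$, with $f=0$, to the real and imaginary parts of a mode with $\re\lambda>\alpha/2$. It shows that $W^{(i)}(\lambda)$ exists and that $\E[W^{(0)}(\lambda)]=1$. The formula for $H$ now follows from the binomial theorem.

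(ii) We use the Wiener-Pitt theorem \cite{WP}: a finite signed measure on $\R$ with no singular continuous part, whose Fourier transform is bounded away from zero, has a finite convolution inverse. For a measure on $\mathbb Z$, the inverse is on $\mathbb Z$ by Wiener's lemma. Applied to $\delta_0-e^{-\alpha x/2}\mu(\dd x)$, this gives a signed measure $G$ with $G=\delta_0+G*\mu$ and $\int e^{-\alpha x/2}|G|(\dd x)<\infty$. Then $r=f*G$ is c\`adl\`ag and solves $r=f+r*\mu$, and $[r]_2<\infty$ by \eqref{young}. \qed

\subsection{Proof of Theorem \ref{func}}

We use \eqref{dec}. Lemma \ref{max} applies to the tame summands of $\varphi$ and $\chi_0$, and to $\chi_1(0)(1-t)\one_{[0,1)}(t)$. Subtracting the last characteristic from $\chi_1$ leaves a locally absolutely continuous $\tilde\chi$ that vanishes for $t\le0$. Its derivative is centred and individual, with $\|\tilde\chi'(t)\|_2\le C(1+t)^qe^{\alpha t/2}$; if $q=-1$, it is zero. By \eqref{orth}, $\|\Z_t^{\tilde\chi}\|_2+\|\Z_t^{\tilde\chi'}\|_2\le Cb_te^{\alpha t/2}$ for $t\ge1$. Moreover, $\Z^{\tilde\chi}$ is continuous and
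\[
\omega_{t,\delta}(\Z^{\tilde\chi})^2\le\delta\int_t^{t+1}(\Z_s^{\tilde\chi'})^2\dd s .
\]
Hence $\Z^\psi$ has a c\`adl\`ag version. So does $H=\Z^\varphi-\Z^\psi$, because $\Z^\varphi$ is a locally finite sum.

These estimates give the first assertion of (ii). The second holds because only the tame parts jump, and their jumps are bounded by $\omega_{t,\delta}$ for every $\delta$. The estimates also give
\begin{equation}\label{equi}
\lim_{\delta\downarrow0}\limsup_{t\to\infty}\E\,\omega_{t,\delta}(Y)=0 .
\end{equation}
This is tightness with continuous limits, so Theorem \ref{main} yields (i).

For (iii) we use the usual Anscombe argument. Let $\zeta$ be the limit of $\tau_n-t_n$, and let $\zeta_\delta=\delta\lfloor\zeta/\delta\rfloor$. Stable convergence on each event $B_0\cap\{\zeta_\delta=k\delta\}$ gives $Y_{t_n+\zeta_\delta}\st\sigma(W/\beta)^{1/2}\mathcal N$ on $B_0$. By \eqref{equi}, $Y_{\tau_n}-Y_{t_n+\zeta_\delta}\to0$ in probability on $B_0$, as $n\to\infty$ and then $\delta\downarrow0$. This proves (iii).

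For the last assertion, it suffices to show that the first two terms of \eqref{split} are tame. By \ref{A3}, $\|\xi([k,k+1))\|_2\le Ce^{\vartheta k}$. So for any function $\rho$,
\begin{equation}\label{MV}
\|M_n(\rho*\xi)\|_2\le C\sum_{k\ge0}e^{\vartheta k}\bigl(M_{n-k-1}(\rho)+M_{n-k}(\rho)\bigr),
\end{equation}
and the same holds with $V$ in place of $M$. We have $M_n(r_1)\le Ce^{\alpha n/2}/(1+n^2)$. Further, $r_1=-g$ on $(-\infty,0)$, and $V_n(m)\le\nu([0,n+1])\sum_{k=-1}^nV_k(f)$ for $n\ge-1$. Hence $V_n(r_1)\le C(e^{\alpha n/2}+e^{Kn})$ for some $K\ge\alpha$. As $\vartheta<\alpha/2$, \eqref{MV} shows that $\|M_n(r_1*\xi)\|_2$ and $\|V_n(r_1*\xi)\|_2$ obey the same bounds. So $r_1*\xi$ is tame.

Finally, $M_n(P_-)+V_n(P_-)\le Ce^{\vartheta'n}\one_{\{n<0\}}$ for a fixed $\vartheta'\in(\vartheta,\alpha/2)$. By \eqref{MV}, both $M_n$ and $V_n$ of the middle term of \eqref{split} have $L^2$ norm at most $Ce^{\vartheta n}\one_{\{n\ge-1\}}$. So that term is tame too. \qed

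\subsection{Proof of Theorem \ref{tree}}

Weights are tame. The tree $\mathcal T_t$ changes only at births, so $M_n(\varphi^F)\le C\Z_{n+1}^p$ and $V_n(\varphi^F)\le C\Z_{n+1}^{1+p}$ for $n\ge-1$, with $p=0$ if $F$ has finite support. By Lemma \ref{LLN}, $\|M_n\|_2\le Ce^{p\alpha n}$ and $\E[(1+M_n)V_n]\le Ce^{2\alpha n}$. So $\varphi^F$ is tame. If $F$ has finite support, then the total variation of $\varphi^F$ is bounded by a constant.

In both cases Lemma \ref{mean} applies to $\E[\varphi^F]$, and it also applies to $\E[w]$. Hence \eqref{exp} holds for $\varphi$ and for $w$, with $|r_0(t)|\le Ce^{\gamma_2t}\one_{\{t\ge0\}}$ for some $\gamma_2<\alpha/2$. Proposition \ref{suff}(i) and Theorem \ref{func} thus apply to both characteristics.

The root $\alpha$ is simple, and all other roots have smaller real part. So the centring of $\Z^w_t$, divided by $e^{\alpha t}$, tends to $c_wW/\beta$. By Theorem \ref{func}(ii) and the Borel-Cantelli lemma, $e^{-\alpha t}\Z_t^w\to c_wW/\beta$ almost surely. Since $\Z^w_{\tau_n-}\le n\le\Z^w_{\tau_n}$, on survival we have
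\[
\tau_n-t_n\to\zeta:=-\alpha^{-1}\log(c_wW/\beta)\quad\text{almost surely}.
\]
The overshoot $\Z^w_{\tau_n}-n$ is at most a jump of $\Z^w$. By Theorem \ref{func}(ii) and the continuity of $H_\Lambda+P$, it is $o(\sqrt n)$ in probability. The numerator in \eqref{treeCLT} therefore equals $b_{\tau_n}e^{\alpha\tau_n/2}Y_{\tau_n}$ up to a term that is $o(\sqrt n)$ in probability. Since $e^{\alpha\tau_n}/n\to\beta/(c_wW)$ and $b_{\tau_n}/b_{t_n}\to1$, Theorem \ref{func}(iii) gives \eqref{treeCLT}.

(i) Here $g=P=0$ and $q=-1$. Joint convergence follows from linearity in $F$.

(ii) Let $F$ be the indicator of $T$, and let $h$ be the height of $T$. Then $\varphi$ is $h$-dependent, $H$ is deterministic, and $c=\alpha\int_0^\infty e^{-\alpha t}\PP(\mathcal T_t=T)\dd t\in(0,1)$. Suppose that $\sigma=0$. By Theorem \ref{main}(iii) and right-continuity, the path $\Z^\varphi_t=F^+(\mathcal T_t)-c|\mathcal T_t|$ is $\A_h$-measurable up to null sets. So is its countable set of jump times.

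Let $u=1\cdots1$ with $|u|=h+1$. Given $\A_h$, the law of $S(u)$ has no finite atom, so almost surely $S(u)$ is not a jump time. On the other hand, no two individuals are born simultaneously, because $\xi$ is simple and $\mu$ has no atoms. So on the event $\{S(u)<\infty\}$, which has positive probability, the jump at $S(u)$ lies in $\mathbb Z-c$ and is non-zero. This is a contradiction.

(iii) Let $x>\alpha/2$ be the largest real part of a pole, and let $j+1$ be the largest order of a pole with that real part. Then
\[
H_\Lambda(t)=t^je^{xt}(\Phi(t)+o(1)),\qquad\Phi(t)=\sum_{\re\lambda=x}a_{\lambda,j}W^{(0)}(\lambda)e^{\ii t\im\lambda}.
\]
Tightness and \eqref{treeCLT} would force $\Phi(\tau_n)\to0$ in probability on survival. Since $\Phi$ is Lipschitz and $t_{n+1}-t_n\to0$, also $\Phi(t+\zeta)\to0$ in probability. As $\sup|\Phi|<\infty$, the averages $L^{-1}\int_0^L|\Phi(t+\zeta)|^2\dd t$ would then tend to $0$ in probability. But they tend to $\sum_{\re\lambda=x}|a_{\lambda,j}W^{(0)}(\lambda)|^2$. Each $W^{(0)}(\lambda)$ has mean $1$ and vanishes on extinction, so this limit is positive with positive probability on survival. \qed

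\subsection{Proof of Corollary \ref{PA}}

Let $N_t=\xi([0,t])$ be the pure birth process with rates $\varrho_k$, and let $w=\one_{[0,\infty)}$. Then $T_n$ is the preferential attachment tree \cite{RTV}, $\xi$ is simple, and $\mu$ has density $\E[\varrho_{N_t}]$. Since $\varrho_k=o(k)$,
\[
\|\hat\xi(\vartheta)\|_2\le\sum_{n\ge1}\prod_{k<n}(1+2\vartheta/\varrho_k)^{-1/2}<\infty\qquad\text{for every }\vartheta>0 .
\]
So $\hat\mu(z)=\sum_{n\ge1}\prod_{k<n}\varrho_k/(\varrho_k+z)$ decreases continuously from $\infty$ to $0$ on $(0,\infty)$, and \ref{A1} and \ref{S1} hold. We have $\varrho_0\le\varrho_k\le(k+1)\varrho_0$, and the second inequality is strict for large $k$. Thus $\hat\mu(\varrho_0)\ge1$ and $\hat\mu(2\varrho_0)<\sum_{n\ge1}2/((n+1)(n+2))=1$. Hence
\[
0\le\alpha-\varrho_0<\alpha/2 .
\]
It remains to show that $\alpha$ is the only root with $\re z>\alpha-\varrho_0$.

Let $\E_k$ refer to the birth process started at $k$. Put $d_k=\varrho_{k+1}-\varrho_k$ and $y_k=\varrho_k^{-1}\int_0^\infty e^{-\alpha t}\E_k[\varrho_{N_t}]\dd t$. Then $y_0=1/\varrho_0$. Conditioning on the first jump gives $(\varrho_k+\alpha)y_k=1+\varrho_{k+1}y_{k+1}$, that is,
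\[
\varrho_{k+1}(y_{k+1}-y_k)=(\alpha-d_k)y_k-1 .
\]
By concavity, $e^{-d_kt}\varrho_{N_t}$ is a supermartingale under $\E_k$. So $\E_k[\varrho_{N_t}]\le\varrho_ke^{d_kt}$, and therefore $(\alpha-d_k)y_k\le1$. It follows that $(y_k)$ is non-increasing, and $y_k\le1/\varrho_0$ for all $k$.

Put $\Xi(t)=\int_t^\infty e^{-\alpha x}\mu(\dd x)$. By the Markov property, for almost every $t$,
\[
\Xi(t)=e^{-\alpha t}\E[\varrho_{N_t}y_{N_t}]\le-\Xi'(t)/\varrho_0 .
\]
So $e^{\varrho_0t}\Xi(t)$ is non-increasing. It is continuous and equals $1$ at $0$, so it is $\PP(U>t)$ for some $U$ with values in $(0,\infty]$. If $z'=z-\alpha+\varrho_0$ has positive real part, two integrations by parts give
\[
1-\hat\mu(z)=(z-\alpha)\int_0^\infty e^{-z't}\PP(U>t)\dd t=\frac{z-\alpha}{z'}\bigl(1-\E[e^{-z'U};U<\infty]\bigr).
\]
The last expectation has modulus less than $1$, so only $z=\alpha$ is a root. Theorem \ref{tree}(i) now applies. So does Theorem \ref{tree}(ii), since $\PP(\mathcal T_t=T)>0$ for every finite plane tree $T$ and every $t>0$. \qed

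\appendix

\section{A bound for Rademacher processes}

\begin{lemma}\label{rad}
Let $g_1,\dots,g_k$ be c\`adl\`ag functions on $\R$ with $|g_i|\le M_i$ and total variation $V_i<\infty$. Put $\Sigma=\sum_iM_iV_i$. Let $\epsilon_i$ be independent symmetric signs, let $\Pi\subset\R^2$, and put $D^2=\sup_\Pi\sum_i(g_i(s)-g_i(s'))^2$. There is an absolute constant $C$ such that, for all $\kappa\ge1$,
\[
\E\sup_{(s,s')\in\Pi}\Bigl|\sum_i\epsilon_i(g_i(s)-g_i(s'))\Bigr|\le C\sqrt{1+\log\kappa}\,\bigl(D+\kappa^{-1}\sqrt\Sigma\bigr).
\]
\end{lemma}

\begin{proof}
The function $\varpi(s)=\sum_iM_i|\dd g_i|((-\infty,s])$ takes values in $[0,\Sigma]$, and $\sum_i(g_i(s)-g_i(s'))^2\le2|\varpi(s)-\varpi(s')|$. So the set $\{(g_i(s))_i:s\in\R\}\subset\R^k$ is covered by at most $1+8\Sigma/x^2$ sets of diameter at most $x/2$. The set of increments indexed by $\Pi$, together with the origin, is then covered by $N(x)\le1+(1+8\Sigma/x^2)^2$ sets of diameter at most $x$. Its own diameter is at most $2D$. By Dudley's bound for sub-Gaussian processes \cite[Corollary 2.2.8]{VW}, the expectation is at most
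\[
C\int_0^{2D}\sqrt{\log N(x)}\,\dd x\le C\int_0^{2D}\sqrt{\log(2+\Sigma/x^2)}\,\dd x .
\]
Splitting the integral at $x=\sqrt\Sigma/\kappa$ gives the claim.
\end{proof}

\section{Expansion of the mean}

\begin{lemma}\label{mean}
Assume \ref{S1}. Let $f$ be c\`adl\`ag and vanish on $(-\infty,0)$. Suppose either that $f$ has finite total variation, or that $|f(t)|\le Ce^{p\alpha t}$ with $p<1/2$ and $\mu$ has no singular continuous part. Then, for some $\gamma_2<\alpha/2$ and all $t\ge0$,
\[
f*\nu(t)=\sum_{\re\lambda\ge\alpha/2}\Res_{z=\lambda}\frac{e^{zt}\hat f(z)}{1-\hat\mu(z)}+O(e^{\gamma_2t}).
\]
\end{lemma}

\begin{proof}
Increase $\gamma_0<\alpha/2$ so that no root has real part in $[\gamma_0,\alpha/2)$ and, in the second case, $\gamma_0>p\alpha$. Fix $\gamma_0<\gamma_1<\gamma_2<\alpha/2$.

We claim that $|1-\hat\mu(z)|$ is bounded away from $0$ when $\gamma_1\le\re z\le2\alpha$ and $|\im z|$ is large. Otherwise there are $z_n$ in this strip with $|\im z_n|\to\infty$ and $\hat\mu(z_n)\to1$. The functions $1-\hat\mu(\cdot+\ii\im z_n)$ are uniformly bounded on $\re z>\gamma_0$, and are eventually free of zeros on each compact subset. By Montel's theorem, a subsequence converges locally uniformly. The limit has a zero in $[\gamma_1,2\alpha]$, and its modulus at $2\alpha$ is at least $1-\hat\mu(2\alpha)>0$. This contradicts Hurwitz's theorem.

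Put $J(t)=\sum_{\re\lambda\ge\alpha/2}\Res_{z=\lambda}e^{zt}/(1-\hat\mu(z))$ for $t\in\R$. By Fubini's theorem, the sum in the statement is $f*J(t)=\int f(x)J(t-x)\dd x$. Let $k$ be bounded, continuous and zero near $-\infty$, with $\hat k(z)=O(|z|^{-2})$ in the strip. Laplace inversion on $\re z=2\alpha$, followed by a shift of the contour, gives
\begin{equation}\label{contour}
k*\nu(t)=k*J(t)+\frac1{2\pi\ii}\int_{\re z=\gamma_1}\frac{e^{zt}\hat k(z)}{1-\hat\mu(z)}\,\dd z .
\end{equation}

In the first case, take $k(x)=\min(1,x_+/\delta)$ with $0<\delta\le1$. Then $|\hat k(z)|\le\min(|z|^{-1},2\delta^{-1}|z|^{-2})$, so the integral is $O(e^{\gamma_1t}\log(2/\delta))$. Also $k*\nu(t)\le\nu([0,t])\le k*\nu(t+\delta)$. For $t\ge0$, both $k*J(t)$ and $k*J(t+\delta)$ are within $C\delta e^{\alpha t}$ of $\int_{-\infty}^tJ$. Choosing $\delta=e^{-\alpha t}$ gives
\[
\Bigl|\nu((-\infty,t])-\int_{-\infty}^tJ(x)\dd x\Bigr|\le Ce^{\gamma_2t}.
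\]
This also holds for $t<0$, since $J(x)=O(e^{\gamma_2x})$ there. Convolving with the finite signed measure $\dd f$, which is carried by $[0,\infty)$, proves the lemma in this case.

In the second case, the Wiener-Pitt theorem gives a signed measure $G$ with $\int e^{-\gamma_1x}|G|(\dd x)<\infty$ and $\hat G=1/(1-\hat\mu)$ on $\re z=\gamma_1$. For $k\in C_c^2(\R)$, the last term of \eqref{contour} is $k*G(t)$. Hence $\nu(\dd x)=J(x)\dd x+G(\dd x)$. Since $|f(t)|\le Ce^{\gamma_1t}$ on $\R$, we have $|f*G(t)|\le Ce^{\gamma_1t}$.
\end{proof}

\end{document}
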